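# On flops between non-projective minimal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that flops do not connect minimal models once projectivity is dropped. For every large $n$, we construct a smooth complete holomorphic symplectic variety of dimension $2n$ that is birational to a projective hyperkähler manifold, but is not joined to any Kähler manifold by a chain of small modifications, even through singular spaces. Suitable deformations of it have no bimeromorphic contraction at all. We also construct, in every dimension at least four, birational smooth Moishezon minimal models that are not connected by flops. Hence Kollár's theorem for threefolds is sharp.

## Introduction

This paper gives a negative answer to the following

**Question:** Are two bimeromorphic smooth minimal models always connected by flops, if they are not assumed to be projective or Kähler?

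The answer is positive in dimension three, by Kollár [Ko, Thm. 4.9]. In higher dimension, the known positive results require a polarization: see Kawamata [Ka] for projective minimal models and Hacon–Xie [HX, Thm. 7.6] for Kähler ones. The standard non-Kähler holomorphic symplectic manifolds of Fujiki class are Mukai flops of projective ones [GHJ, Ex. 21.9].

Let us fix the terminology. A *contraction* is a proper bimeromorphic morphism between normal complex spaces. It is *small* if its exceptional locus has codimension at least two. A flop, in any of the usual senses, consists of two small contractions $X\to Z\leftarrow X^+$ of $K$-trivial curves. Two normal compact complex spaces are *linked* if they are joined by a finite chain of small contractions, taken in either direction.

### The results

Our main result concerns manifolds with trivial canonical bundle.

**Theorem A** (see Theorem 3.10). *For every sufficiently large $n$, there is a simply connected, smooth, complete, holomorphic symplectic algebraic variety $X$ of dimension $2n$ such that:*

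1. *$X$ is birational to a projective hyperkähler manifold of $K3^{[n]}$-type;*
2. *$X$ is not linked to any Kähler manifold.*

*In particular, $X$ is not connected by flops to any of its projective hyperkähler models.*

Nothing is assumed about the singularities or the projectivity of the spaces and morphisms in the chain. We deduce Theorem A from a rigidity property of the deformations of $X$.

**Theorem B** (see Proposition 3.7 and Theorem 3.8). *The variety $X$ has arbitrarily small holomorphic symplectic deformations $X_t$ such that:*

1. *$X_t$ is bimeromorphic to a compact hyperkähler manifold, but is not Kähler;*
2. *every contraction $X_t\to Z$ is an isomorphism.*

Without the condition $K_X=0$, the failure starts in the first dimension not covered by Kollár's theorem.

**Theorem C** (see Theorem 2.2). *In every dimension at least four, there are birational, non-isomorphic, smooth Moishezon manifolds $X$ and $X'$ with semiample canonical bundles, such that $X$ has no non-trivial contraction of $K$-trivial curves.*

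We now comment on the closest earlier work.

- Santos [Sa] found unimodular triangulations not connected by bistellar flips, using locally acyclic orientations of graphs; see also Liu [Li]. These give non-compact toric sixfolds not connected by toric flops, although they all contract onto the same affine variety. Our frozen cochains are a periodic variant of these orientations.
- Fujino–Sato [FS] construct smooth projective minimal fourfolds that are not connected by *smooth* elementary flops. They are connected once singular models are allowed.
- Xie [Xi, Ex. 5.1] gives a non-projective toric threefold over $\mathbb A^3$ with no toric flopping contraction. It is not a minimal model.

The variety of Theorem A is a relative compactified Jacobian of a linear system on a K3 surface. It is defined by a V-stability condition in the sense of Viviani [Vi] (see also Pagani–Tommasi [PT], and [FPV] for families). Such a condition assigns an integer to each splitting of a curve into two connected parts, subject to one constraint for each splitting into three. We choose the integers so that contracting one family of rational curves forces further contractions, until a whole fibre drops dimension. We also use degenerate twistor deformations [Ve, Ma], the geometry of rational curves on symplectic manifolds [Ra, Wi, AV], and the symplectic deformation theory of [KV, Na2].

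### Open questions

1. What is the smallest $n$ for which Theorem A holds? We make no attempt to compute our bound.
2. Does Theorem A hold for strict Calabi–Yau varieties, in particular in dimension four?
3. Is $X$ derived equivalent to its projective models?

### Outline of the paper

Section 1 is combinatorial. Section 2 proves Theorem C. Section 3 proves Theorems B and A. We work over $\mathbb C$.

## 1. Frozen cochains

### 1.1. Notation on complexes

Let $K$ be a finite simplicial complex of dimension two. The reverse of an oriented edge $\varepsilon$ is denoted by $\bar\varepsilon$.

**Definition 1.1.** An *admissible cochain* on $K$ is a function $\psi$ from the oriented edges to $\mathbb Z+\frac12$ such that $\psi(\bar\varepsilon)=-\psi(\varepsilon)$, and such that the sum of $\psi$ around every triangle is $\pm\frac12$.

1. The *positive boundary* $\partial^+T$ of a triangle $T$ consists of its three edges, oriented cyclically so that the sum is $+\frac12$. We say that $\varepsilon$ *enters* $T$ if $\bar\varepsilon\in\partial^+T$.
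2. A set $\mathcal S$ of oriented edges is *closed* if, whenever $\varepsilon\in\mathcal S$ enters $T$, the set $\mathcal S$ contains $\partial^+T\setminus\{\bar\varepsilon\}$.
3. The cochain $\psi$ is **frozen** if every non-empty closed set contains some edge with both orientations.

If $\psi$ is frozen, then every oriented edge enters some triangle, since otherwise it would form a closed set by itself.

### 1.2. A tripartite example

Take indices in $\mathbb Z/3$. Let $K_1$ have the following fifteen vertices:

- three vertices $a_j$, of colour $0$;
- six vertices $b_{i,s}$, with $s=\pm1$, of colour $1$;
- six vertices $c_y$, with $y\in\{\pm1\}^3$ non-constant, of colour $2$.

The triangles are $\{a_j,b_{i,y_i},c_y\}$ for $j\ne i$, and the edges are their sides. Every $3$-cycle of edges bounds a triangle. Put $|y|=y_0+y_1+y_2=\pm1$, and define
$$
\psi(a_{i\pm1}\to b_{i,s})=\pm\tfrac{3s}2,\qquad
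\psi(b_{i,y_i}\to c_y)=\tfrac{y_{i+1}-y_{i-1}-1}{2},\qquad
\psi(c_y\to a_j)=y_{j+1}-y_{j-1}+\tfrac12 .
$$

**Proposition 1.2.** *The cochain $\psi$ on $K_1$ is admissible and frozen.*

*Proof.* The sum along $a_{i\pm1}\to b_{i,y_i}\to c_y\to a_{i\pm1}$ is $\pm|y|/2$, so $\psi$ is admissible.

The six triangles containing $c_y$ form a hexagon. Two consecutive ones induce opposite orientations on their common spoke. A rim edge $\{a_j,b_{i,s}\}$ receives both orientations, because $|y|$ takes both values on the vectors with $y_i=s$. Hence every oriented edge enters a triangle.

Suppose that an element of a closed set $\mathcal S$ enters a triangle of some hexagon. Then $\mathcal S$ contains a spoke entering the next triangle. Going once around, we find in $\mathcal S$ all six rim edges, with the orientations induced by this hexagon. One of these rim edges enters a second hexagon. Repeating the argument there, we find the same edge in $\mathcal S$ with the opposite orientation. ∎

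### 1.3. An example on a product of graphs

Let $\Gamma_0$ be the graph with vertex set $\mathbb Z/4$ and two edges $(i,\pm1)$ from $i$ to $i+1$. Let $\Gamma$ be obtained by inserting a midpoint in each edge. Let $K_2$ be obtained from $\Gamma\times\Gamma$ by adding an arbitrary diagonal to each square.

**Proposition 1.3.** *The complex $K_2$ carries a frozen admissible cochain.*

*Proof.* Give to the square $(i,a)\times(j,b)$ of $\Gamma_0\times\Gamma_0$, and to its four subsquares, the sign
$$
s=\begin{cases}a(-1)^{\lfloor j/2\rfloor}&\text{if } i+j \text{ is even},\\ b(-1)^{\lfloor i/2\rfloor}&\text{if } i+j\text{ is odd}.\end{cases}
$$
The space $H_1(\Gamma_0,\mathbb Q)$ is spanned by the cycles $(i,1)-(i,-1)$ and the sum of all edges. The cochain $s$ vanishes on the product of any two of these, hence on all $2$-cycles.

Consider the $2$-cochain on $K_2$ with value $s/2$ on each triangle, taken with the product orientation. Subtracting the coboundary of any $(\mathbb Z+\frac12)$-valued $1$-cochain, we get an integral cochain vanishing on all $2$-cycles. This is an integral coboundary, since $H_1(K_2,\mathbb Z)$ is free. So there is an admissible $\psi$ for which both triangles of each square are oriented by $s$ times the product orientation.

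A side of a square lies in two squares if its constant coordinate is a midpoint, and in four squares otherwise. In both cases it receives both orientations from these squares.

Suppose that $\mathcal S$ is closed, non-empty, and contains no edge with both orientations. If $\mathcal S$ contains a diagonal, then it contains a side. If a side in $\mathcal S$ enters a square, then $\mathcal S$ contains the other three sides with their positive orientations; call these the *exits*. So each entered square is entered through exactly one side.

For a side $\varepsilon\in\mathcal S$, let $i(\varepsilon)\ge1$ be the number of squares that it enters. Let $o(\varepsilon)\le3$ be the number of entered squares of which it is an exit. Then $\sum o(\varepsilon)=3\sum i(\varepsilon)$, so $o(\varepsilon)=3$ for every $\varepsilon$. But every square has two sides over a midpoint. One of them is an exit, and it has $o(\varepsilon)=1$. This is a contradiction. ∎

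## 2. Elliptic minimal models

### 2.1. Rigidity

We use the following standard fact repeatedly.

**Fact 2.1** (Rigidity). *Let $W\to P$ be a proper flat morphism with connected fibres and connected base. If a holomorphic map $W\to Z$ sends one fibre to a point, then it sends every fibre to a point.*

In particular, if a connected group acts on a subvariety, then it permutes the contracted curves in that subvariety.

The fibres of a contraction are connected. They are images of projective varieties by Hironaka's Chow lemma, so any two points of a fibre are joined by a chain of contracted curves.

### 2.2. The construction

Choose a smooth projective surface $\mathcal C$, fibred over a curve $P$, whose fibre over a point $o$ is nodal with dual graph $\Gamma$. In $\mathcal C\times_P\mathcal C$, blow up the components of the fibre over $o$ one after another, and resolve the singularities away from this fibre. The new fibre is reduced with simple normal crossings, and its dual complex is of the form $K_2$.

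Take a double cover branched along a general, sufficiently ample divisor. We get a smooth projective threefold $h:B\to P$ with $K_B$ ample. The fibre $h^{-1}(o)=\sum D_v$ is reduced with simple normal crossings. Its components and its irreducible double curves correspond to the vertices and the edges of $K_2$. Each triangle gives two triple points.

Let $S\to P$ be a pull-back of a general rational elliptic surface, with only $I_1$ singular fibres. We arrange that one of them lies over $o$ and the others lie over regular values of $h$. Then $W=B\times_PS$ is projective, and it is smooth away from the nodes over the double curves. Its canonical bundle is the pull-back of an ample line bundle on $B$. Near $o$, the surface $S$ is the Tate curve $\mathbb C^*/q^{\mathbb Z}$, with coordinate $z$ on $\mathbb C^*$.

Let $\psi$ be an admissible cochain on $K_2$. Consider a point of $B$ lying exactly on the components $D_v$ with $v\in\tau$, and write $q=\prod_{v\in\tau}s_v$ there. For $a\in\mathbb Z^\tau$, put
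$$\eta_{v\to w}(a)=2\bigl(a_v-a_w-\psi(v\to w)\bigr),\qquad \Pi_\tau=\{a:\ \eta_{v\to w}(a)=\pm1\text{ for all }v\ne w\}.$$
If $\tau$ is a triangle, the three values of $\eta$ on $\partial^+\tau$ add up to $-1$, so exactly one of them is $+1$. In all cases it follows that $\Pi_\tau=\{a^k\}_{k\in\mathbb Z}$ is a lattice path. Each step $a^{k+1}-a^k$ is a unit vector, in some direction $v(k)$, and $a^{k+|\tau|}=a^k+(1,\dots,1)$.

Glue the smooth charts
$$x_ky_k=s_{v(k)},\qquad x_k=z/s^{a^k},\qquad y_k=s^{a^{k+1}}/z,$$
by $y_k=1/x_{k+1}$, and divide by $q^{\mathbb Z}$. The result is a proper flat family. Its fibre over the chosen point is a cycle of rational curves indexed by $\Pi_\tau/\mathbb Z(1,\dots,1)$.

The path $\Pi_\tau$ projects onto $\Pi_{\tau'}$ for $\tau'\subset\tau$. Hence these families glue with each other, and with $W$, to a compact manifold $X(\psi)\to B$. It is isomorphic to $W$ in codimension one. So it is Moishezon, and its canonical bundle is the pull-back of an ample line bundle on $B$.

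**Theorem 2.2.** *If $\psi$ is frozen, then every contraction $f:X(\psi)\to Z$ of $K$-trivial curves is an isomorphism. Moreover, Theorem C holds.*

*Proof.* Every contracted curve is a component of a fibre over $B$. No whole fibre is contracted, by rigidity.

For an oriented edge $\varepsilon$, the components with $\eta_\varepsilon=+1$ sweep out an irreducible surface $\Sigma_\varepsilon$ over the corresponding double curve. Its general fibre is $\mathbb P^1$.

Consider a triple point of a triangle $T$ with $\partial^+T=\{\varepsilon_1,\varepsilon_2,\varepsilon_3\}$. Over it, the fibre of $\Sigma_{\varepsilon_i}$ is a single component $R_i$. The fibre of $\Sigma_{\bar\varepsilon_1}$ is $R_2\cup R_3$.

Let $\mathcal S$ be the set of those $\varepsilon$ for which the fibres of $\Sigma_\varepsilon$ are contracted. By rigidity, $\mathcal S$ is closed, and it is non-empty if $f$ is not an isomorphism. In that case it contains some $\varepsilon$ together with $\bar\varepsilon$. Then a whole fibre is contracted, which is impossible.

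Now order the vertices and put $\psi'(v\to w)=\frac12$ for $v<w$. This cochain is admissible, and its paths contain the points $(l,\dots,l)$. Hence $X(\psi')\to W$ is a non-trivial small contraction of $K$-trivial curves. So $X=X(\psi)$ and $X'=X(\psi')$ prove Theorem C in dimension four. In higher dimension, replace $B$ by its product with a manifold with ample canonical bundle. ∎

## 3. Holomorphic symplectic varieties

From now on, $\psi$ is the frozen cochain on $K_1$. We orient every edge $e$ from colour $i$ to colour $i+1$.

### 3.1. The K3 surface

Let $V$ be the vertex set of $K_1$, with colouring $\kappa$, and let $u_v$ be the standard basis of $\mathbb Z^V$. Consider the rank $15$ group
$$N=\Bigl\{(x,r)\in\mathbb Z^V\times\mathbb Z:\ \sum x_v=0,\ \ \sum\kappa(v)x_v\equiv r \pmod 3\Bigr\}.$$
It contains the primitive element $L=(0,3)$, and an element $\ell_e=(u_w-u_v,1)$ for each edge $e=(v\to w)$. Note that $\ell_{e_1}+\ell_{e_2}+\ell_{e_3}=L$ if and only if $e_1,e_2,e_3$ bound a triangle.

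**Proposition 3.1.** *For every large $n$, there is a projective K3 surface $S$ with $\operatorname{Pic}S=N$ such that:*

1. *$L$ is ample and $L^2=2n-2$;*
2. *every curve in $|L|$ is reduced, and its components have classes $(L)$, or $(\ell_e,L-\ell_e)$, or $(\ell_{e_1},\ell_{e_2},\ell_{e_3})$ for a triangle;*
3. *the systems $|\ell_e|$ and $|L-\ell_e|$ are base point free with smooth irreducible general member, and $\ell_e\cdot\ell_{e'}\ge2$ for all $e,e'$.*

*Proof.* Put $\eta=1/100$ and consider the real quadratic form
$$Q(x,r)=(2+\eta)r^2-\sum x_v^2+2\eta\sum_{\{v,w\}\text{ not an edge}}x_vx_w .$$
Since $Q(x,0)\le-(1-14\eta)\sum x_v^2$, it has signature $(1,14)$ on $N_{\mathbb R}$.

We have $Q(\ell_e)=\eta$. Every other element of $N$ with $r=1$ has $Q<0$. Indeed, either $x=u_w-u_v$ for a non-edge, and then $Q=-\eta$, or $\sum x_v^2\ge4$.

**Claim.** Put $\lambda_n=(2n-2)/Q(L)$. There are primitive embeddings of $N$ into the K3 lattice with $L^2=2n-2$, whose induced forms, divided by $\lambda_n$, converge to $Q$.

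Write the K3 lattice as $U\oplus\Lambda$, where $U=\langle\mathsf e,\mathsf f\rangle$ is a hyperbolic plane and $\Lambda$ has signature $(2,18)$. Write $N=\mathbb ZL\oplus N'$. Choose an isometric embedding $(N'_{\mathbb R},Q)\to\Lambda_{\mathbb R}$, and approximate it by $A/d$, with $A:N'\to\Lambda$ integral and $d$ a positive integer.

In suitable bases $A$ is diagonal. Let $J$ send the $i$-th basis vector of $N'$ to the $(i+1)$-th basis vector of $\Lambda$. Then $kA+J$ is a primitive embedding for every integer $k$, because it has a maximal minor equal to $1$.

Take $k=\lfloor\sqrt{\lambda_n}/d\rfloor$. Send $L$ to $\mathsf e+(n-1)\mathsf f$, and send each basis vector $w$ of $N'$ to
$$\lfloor\lambda_nQ(L,w)\rfloor\,\mathsf f+(kA+J)w .$$
This embedding is primitive. Letting the approximation improve slowly as $n\to\infty$ proves the Claim.

By surjectivity of the period map, there is a projective K3 surface with this Picard lattice. The classes $D\neq0$ with $D^2\ge-2$ and $0\le D\cdot L\le L^2$ lie in a finite subset of $N$ independent of $n$. By convergence, for large $n$ they all satisfy $Q(D)\ge0$ and $r\ge1$, and hence $D\cdot L>0$.

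So no $(-2)$-class is orthogonal to $L$, and we may assume that $L$ is ample. Every component of a curve in $|L|$ has $r\ge1$, and those with $r=1$ have class $\ell_e$. This gives (2).

For large $n$, the numbers $\ell_e\cdot\ell_{e'}$ are large. The class $\ell_e$ is effective, and all its members are integral. So it is base point free by [SD]. The class $L-\ell_e$ is a sum of two such classes, and (3) follows. ∎

### 3.2. The variety $X$ and its twists

**Fact 3.2** ([Yo], [MRV, Thm. A]). *Let $\mathbf v=(0,L,\chi)$ with $\chi\ne0$, and let $H$ be a $\mathbf v$-generic polarization.*

1. *The moduli space $M_H$ of $H$-stable sheaves with Mukai vector $\mathbf v$ is a projective hyperkähler manifold of $K3^{[n]}$-type. The Mukai map $\theta:\mathbf v^\perp\to H^2(M_H,\mathbb Z)$ is an isomorphism.*
2. *The support map $M_H\to|L|=\mathbb P^n$ is a Lagrangian fibration. The fibre over a reduced curve has pure dimension $n$, and the line bundles are dense in it. It is irreducible if the curve is integral.*

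Fix a large integer $k$, and put
$$\chi=kL^2,\qquad \nu_e=k\,L\cdot\ell_e+\psi(e)+\tfrac12 .$$
For a sheaf $F$ on $C\in|L|$ and a subcurve $Y$, let $F_Y$ be the restriction modulo torsion, and let $Y^c$ be the complementary subcurve.

**Definition 3.3.** A torsion-free rank one sheaf $F$ on $C\in|L|$ with $\chi(F)=\chi$ is *stable* if, for every edge $e$ and every component $Y\subset C$ of class $\ell_e$,
$$\chi(F_Y)\ge\nu_e\qquad\text{and}\qquad\chi(F_{Y^c})\ge\chi-\nu_e+1 .$$

On each curve this is a general V-stability condition [Vi], written with Euler characteristics.

**Lemma 3.4.** *The stable sheaves form a smooth, complete, simply connected, holomorphic symplectic variety $X$, with a Lagrangian fibration $\pi:X\to|L|$. It is birational to a projective hyperkähler manifold of $K3^{[n]}$-type.*

*Proof.* For a triangle $T$, let $U_T\subset|L|$ be the complement of the closed sets $|\ell_e|+|L-\ell_e|$ with $e\not\subset T$. These closed sets have codimension $\ell_e\cdot(L-\ell_e)-1\ge2$. The $U_T$ cover $|L|$.

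Write $\sum_{e\subset T}\psi(e)=s_T/2$, with $s_T=\pm1$. Choose a rational class $D$ with $D\cdot\ell_e=\psi(e)-s_T/6$ for the three edges of $T$. Then $H=kL+D$ is ample and satisfies
$$H\cdot L=\chi,\qquad \nu_e-1<H\cdot\ell_e<\nu_e\quad(e\subset T).$$
Perturb $H$ to be generic, preserving these conditions, and put $M_T=M_H$.

A sheaf is $H$-stable if and only if $\chi(F_Y)>H\cdot Y$ for all proper subcurves $Y$. Over $U_T$ this is exactly Definition 3.3. So the spaces $M_T|_{U_T}$ glue, together with their symplectic forms, to a variety $X$ that is proper over $|L|$. Simple connectedness is a birational invariant. ∎

Let $\sigma$ be the symplectic form of $X$. We now recall the degenerate twistor deformation [Ve, Ma].

For a $(1,0)$-form $\alpha$ on an open subset of $\mathbb P^n$, let $\Phi(\alpha)$ be the time-one flow of the vector field $\sigma$-dual to $\pi^*\alpha$. It preserves each fibre, and acts there through a connected group of automorphisms. We have
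$$\Phi(\alpha+\alpha')=\Phi(\alpha)\Phi(\alpha'),\qquad\Phi(\alpha)^*\sigma=\sigma+\pi^*d\alpha .$$
On the standard chart $V_i\subset\mathbb P^n$, take $\alpha_i=\partial\log(\|x\|^2/|x_i|^2)$. The differences $\alpha_i-\alpha_j$ are closed and holomorphic. Regluing the sets $\pi^{-1}(V_i)$ by $\Phi(t(\alpha_i-\alpha_j))$ gives a holomorphic family of compact symplectic manifolds
$$\pi_t:X_t\to\mathbb P^n\qquad(t\in\mathbb C),$$
with $X_0=X$.

The maps $\Phi(t\alpha_i)$ glue to a diffeomorphism $X\to X_t$ that is holomorphic on each fibre. It pulls the symplectic form back to $\sigma+t\pi^*\omega$, where $\omega$ is a non-zero multiple of the Fubini–Study form. This form integrates to zero on every compact curve of $X_t$. Hence:

$(*)$ *For $t$ outside a countable set, every compact curve in $X_t$ lies in a fibre of $\pi_t$.*

### 3.3. Cycle curves

Call $C\in|L|$ *transverse* if it is reducible and nodal, with smooth components. The maximal torus $\mathbb T\subset\operatorname{Pic}^0(C)$ acts on the fibre $X_C$. The *free graph* of $F\in X_C$ is the spanning subgraph of the dual graph formed by the nodes where $F$ is locally free. It is connected, because $F$ is simple.

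**Fact 3.5** ([OS]; see also [Vi, §2.2]). *The dimension of $\mathbb T\cdot F$ is the first Betti number of the free graph of $F$. The closure of the line bundles of multidegree $d$ consists of the stable sheaves whose multidegree is obtained from $d$ by subtracting $1$ at one endpoint of each non-free node.*

For a component $Y$ of class $\ell_e$, put $r_Y=\chi(F_Y)-\nu_e$. Let $\operatorname{val}Y$ be the valence of $Y$ in the free graph. Since $\chi(F_Y)+\chi(F_{Y^c})=\chi+\operatorname{val}Y$, stability reads
$$0\le r_Y<\operatorname{val}Y.\tag{3.1}$$

A **cycle curve** is the closure of an orbit $\mathbb T\cdot F$, where the free graph of $F$ is a cycle through all the components of $C$. For such an $F$ we have $r_Y\in\{0,1\}$. We say that the cycle curve *has type* $e$ if $r_Y=1$, and *has type* $\bar e$ if $r_Y=0$.

A cycle curve over a two-component curve has a single type. Over a three-component curve with triangle $T$, we have $\sum r_Y=(3-s_T)/2$. So, if $\partial^+T=\{\varepsilon_1,\varepsilon_2,\varepsilon_3\}$, the possible triples of types are
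$$(\varepsilon_1,\bar\varepsilon_2,\bar\varepsilon_3),\qquad(\bar\varepsilon_1,\varepsilon_2,\bar\varepsilon_3),\qquad(\bar\varepsilon_1,\bar\varepsilon_2,\varepsilon_3),$$
and all of them occur. We call the member of $\partial^+T$ the *positive type* of the cycle curve.

A cycle curve is a pencil of extensions. Write
$$0\to A\to F\to B\to0,\qquad B=\begin{cases}F_Y&\text{for type }\bar e,\\ F_{Y^c}&\text{for type }e.\end{cases}$$
The space $\operatorname{Ext}^1_S(B,A)$ is a direct sum of lines indexed by $Y\cap Y^c$. The orbit of $F$ consists of the extensions that are non-split exactly at the two free nodes on $Y$. The Mukai vector of $A$ is
$$\mathbf v(A)=\begin{cases}\mathbf v-(0,\ell_e,\nu_e)&\text{for type }\bar e,\\ (0,\ell_e,\nu_e-1)&\text{for type }e.\end{cases}\tag{3.2}$$

**Lemma 3.6.** *Let $\varepsilon$ be an oriented edge.*

1. *The cycle curves of type $\varepsilon$ over two-component curves belong to one connected family $\mathcal R_\varepsilon$ of maps $\mathbb P^1\to X$.*
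2. *Let $R$ be a cycle curve over a three-component curve, having $\varepsilon$ among its types. Then any two general points of $R$ are limits of pairs of points lying on a common member of $\mathcal R_\varepsilon$.*
3. *If $\varepsilon$ is the positive type of $R$, then the map $\mathbb P^1\to R$ is a limit of members of $\mathcal R_\varepsilon$.*

*Proof.* (1) Over a two-component curve, every non-split extension of $B$ by $A$ is stable, by (3.1). Take for $\mathcal R_\varepsilon$ all the lines in $\mathbb P\operatorname{Ext}^1(B,A)$, as the transverse curve and the line bundles $A,B$ vary.

(2) The sheaf on $Y^c$, which is $A$ or $B$, is simple. So its moduli space is smooth of dimension $2\dim|L-\ell_e|$, while the fibres of its support map have half this dimension. Hence it deforms to a line bundle on a smooth curve. The two chosen nodes deform with it, and so does the pencil of extensions. The general member of the pencil is stable, which proves (2).

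(3) It remains to check that the two special members of the pencil are stable. Their free graphs are paths.

- If $s_T=1$, then $(r_{Y_1},r_{Y_2},r_{Y_3})=(1,0,0)$ with $Y=Y_1$. Both special members have values $(0,0,0)$.
- If $s_T=-1$, the values are $(0,1,1)$. The special members have values $(0,0,1)$ and $(0,1,0)$, with the $1$ at the middle vertex of the path.

In each case (3.1) holds. ∎

**Proposition 3.7.** *No $X_t$ is Kähler. For small $t$, the manifold $X_t$ is bimeromorphic to a compact hyperkähler manifold.*

*Proof.* Let $[\varepsilon]\in H_2(X,\mathbb Q)$ be the class of the members of $\mathcal R_\varepsilon$. We claim that
$$[\bar\varepsilon_1]=[\varepsilon_2]+[\varepsilon_3]\qquad\text{whenever }\partial^+T=\{\varepsilon_1,\varepsilon_2,\varepsilon_3\}.$$
These three families lie over $U_T$. The complement of $M_T|_{U_T}$ has codimension at least two, so it suffices to check the relation in $M_T$.

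The universal extension over a line has the form $0\to A\boxtimes\mathcal O(1)\to\mathcal F\to B\boxtimes\mathcal O\to0$. So the degree of $\theta(w)$ on the line is $\langle w,\mathbf v(A)\rangle$, up to a universal sign. The relation now follows modulo $\mathbf v$ from (3.2) and the equality $\sum_{e\subset T}\nu_e=\chi+(3+s_T)/2$.

Every oriented edge enters a triangle. So each of the finitely many effective classes $[\varepsilon]$ is a sum of two of them. The same holds on $X_t$, through the diffeomorphism above. A Kähler form would give a class $[\varepsilon]$ of least positive degree, which is absurd.

Finally, the same regluing applied to $M_T$ gives a manifold bimeromorphic to $X_t$. For small $t$ it is hyperkähler, by Kodaira–Spencer. ∎

### 3.4. Absence of contractions

We use two results on rational curves.

- **(R1)** If $f$ is a projective contraction from a manifold with trivial canonical bundle, and $f$ is not an isomorphism, then $f$ contracts a rational curve. This follows from the analytic cone theorem [Fu], applied locally on the target to a small effective divisor $\Delta$ with $-\Delta$ relatively ample.
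- **(R2)** A rational curve on a projective hyperkähler manifold of dimension $2n$ deforms in a family of dimension at least $2n-2$ ([Ra]; [AV, Thm. 4.1]).

**Theorem 3.8.** *If $t$ satisfies $(*)$, then every contraction $f:X_t\to Z$ is an isomorphism.*

*Proof.* Suppose not. By $(*)$, the map $\pi_t$ factors through $Z$. Since $Z$ is irreducible of dimension $2n$, we have
$$\dim f(X_C)\ge n\qquad\text{for every }C\in|L|.\tag{3.3}$$
The fibres of $X_t$ and of $X$ are identified up to connected groups of automorphisms. So, by rigidity, it makes sense to say that a curve in $X_C$ is contracted. This property is preserved by $\operatorname{Pic}^0(C)$.

**Step 1.** *There are a curve $C$ and a component $\Gamma$ of $X_C$ such that $\dim f(\Gamma)<n$ and every rational curve in $\Gamma$ is contracted.*

The first part of this step follows the arguments of [Wi] and [AV, §4]. Choose $U=U_T\cap V_i$ over which $f$ is not an isomorphism. We identify $\pi_t^{-1}(U)$ with an open subset of $M_T$. By (R1), there is a contracted rational curve over $U$. Take one of least degree with respect to an ample class on $M_T$.

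By (R2), it moves in an irreducible family $\mathcal H$ of dimension at least $2n-2$. All members over $U$ are contracted, by rigidity. By minimality, none of them breaks over $U$.

Let $E$ be the locus swept out by $\mathcal H$ over $U$, and let $c\ge1$ be its codimension. The members through a general $x\in E$ form a family of dimension at least $c-1$. By bend-and-break, they sweep out a subvariety $V_x$ of dimension at least $c$.

Let $p:\mathcal U\to\mathcal H$ be the universal $\mathbb P^1$-bundle over the smooth locus, and let $u:\mathcal U\to E$ be the evaluation map. Since $\mathbb P^1$ has no $1$-forms, $u^*\sigma$ is pulled back from $\mathcal H$. The fibres of $u$ are tangent to its kernel, and hence so are their saturations under $p$. Therefore $V_x$ is generically tangent to the kernel of $\sigma|_E$.

This kernel has dimension at most $c$. So $E$ is coisotropic, and its null directions $TE^\perp$ are vertical for $\pi$. The Hamiltonian fields of functions on $U$ are then tangent to $E$. They span an isotropic subspace of the $(2n-2c)$-dimensional symplectic space $TE/TE^\perp$. The dimension of this subspace is the rank of $\pi|_E$, so $\dim\pi(E)\le n-c$.

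Since the fibres of $\pi$ have dimension $n$, equality holds, and the general fibre $E_C$ is a union of components of $X_C$. In particular, a general $x\in E$ is a line bundle on its curve $C$.

Let $g$ be the sum of the geometric genera of the components of $C$. Let $G$ be the kernel of the pull-back from $\operatorname{Pic}^0(C)$ to the Jacobian of the normalization. It is connected of dimension $n-g$.

On a K3 surface, integral curves of geometric genus $\gamma$ move in dimension at most $\gamma$. Indeed, the normal sheaf of the normalization, modulo torsion, embeds in its canonical bundle. Hence $n-c=\dim\pi(E)\le g$, that is, $\dim G\le c$.

A rational curve of line bundles has constant image in an abelian variety. So $V_x$ lies in the closure of $G\cdot x$. Comparing dimensions, we see that $\dim G=c$ and that $f$ is constant on $G\cdot x$.

Let $\Gamma$ be the closure of $\operatorname{Pic}^0(C)\cdot x$. Then $f(\Gamma)$ is the image of the abelian variety $\operatorname{Pic}^0(C)/G$, of dimension $n-c<n$. The fibres of the map onto $f(\Gamma)$ are cosets of a closed subgroup, since translations preserve contracted curves. So $f(\Gamma)$ is the bijective holomorphic image of a compact complex torus, and it contains no rational curve. This proves Step 1.

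**Step 2.** *Some cycle curve is contracted.*

By (3.3), the fibre $X_C$ is reducible, and hence so is $C$. Let $d$ be the multidegree of $x$. Move each component of $C$ in its linear system, so as to get a one-parameter family $C_s$ whose general member is transverse.

Let $\Gamma_s\subset X_{C_s}$ be the closure of the line bundles of multidegree $d$. The limit of $\Gamma_s$ has pure dimension $n$, so it is a union of components of $X_C$. Every line bundle in it has multidegree $d$. Hence the limit is $\Gamma$.

By Borel's theorem, $\Gamma_s$ contains a $\mathbb T$-fixed sheaf, whose free graph is a spanning tree. One further node completes this tree to a cycle through all the components. By Fact 3.5 and the openness of stability, making this node free gives a cycle curve in $\Gamma_s$.

After a base change, these cycle curves specialize to a connected union of rational curves in $\Gamma$. This union is contracted by Step 1. So the cycle curves are contracted, by rigidity.

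**Step 3.** *Propagation.*

Let $\mathcal S$ be the set of oriented edges $\varepsilon$ such that the members of $\mathcal R_\varepsilon$ are contracted. By Step 2 and Lemma 3.6(1), (3), it is non-empty.

Suppose that $\bar\varepsilon_1\in\mathcal S$ and $\partial^+T=\{\varepsilon_1,\varepsilon_2,\varepsilon_3\}$. The cycle curves of positive type $\varepsilon_2$ or $\varepsilon_3$ also have type $\bar\varepsilon_1$. They are contracted, by Lemma 3.6(2) and the continuity of $f$. By Lemma 3.6(3), we get $\varepsilon_2,\varepsilon_3\in\mathcal S$.

Thus $\mathcal S$ is closed. By Proposition 1.2, it contains both $e$ and $\bar e$ for some edge $e$.

**Step 4.** *Conclusion.*

Take a transverse curve $C$ with components of classes $\ell_e$ and $L-\ell_e$. Every one-dimensional $\mathbb T$-orbit in $X_C$ has a cycle curve as its closure, so it is contracted.

Any curve in the closure of a $\mathbb T$-orbit degenerates, under one-parameter subgroups, to a connected union of closures of one-dimensional orbits. So it is contracted too. Hence $f$ is constant on all $\mathbb T$-orbits. Since the line bundles are dense in $X_C$, we get $\dim f(X_C)\le n-\dim\mathbb T<n$. This contradicts (3.3). ∎

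Proposition 3.7 and Theorem 3.8 prove Theorem B.

### 3.5. Deforming chains of small contractions

Let $Y$ be a normal compact complex space that is bimeromorphic to $X$ by an isomorphism in codimension one. It is Moishezon, and hence an algebraic space.

The form $\sigma$ is symplectic on $Y_{\rm reg}$ and extends to any resolution. The exceptional divisors over $Y$ are exceptional over the manifold $X$, so they have positive discrepancy. Thus $Y$ has terminal symplectic singularities. These are rational and Cohen–Macaulay, and the singular locus has codimension at least four [Na1].

Moreover, $Y$ has no non-zero vector fields. Indeed, such a field would give a $1$-form on $X$, and hence on $M_T$. So the Kuranishi family of $Y$ is universal.

We call a deformation of $Y$ over the germ of a disc *symplectic* if $\sigma$ extends to a closed relative $2$-form on the formal neighbourhood of $Y_{\rm reg}$.

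**Lemma 3.9.** *Let $g:Y\to Z$ be a small contraction between two such spaces. Given a symplectic deformation of either one, there is a symplectic deformation of the other such that $g$ extends to a morphism of deformations.*

*Proof.* By purity, $g$ is an isomorphism over $U=Z_{\rm reg}$.

We have $g_*\mathcal O_Y=\mathcal O_Z$ and $R^1g_*\mathcal O_Y=0$. So $g$ extends to a morphism of Kuranishi families over a map $\phi:\operatorname{Def}(Y)\to\operatorname{Def}(Z)$, by [KM, Prop. 11.4]. This passes from $Y$ to $Z$.

Conversely, take a symplectic deformation $\mathcal Z$ of $Z$. Let $\mathcal O_{U,m}$ be the structure sheaf of its $m$-th order truncation over $U$, and let $j:U\to Y$ be the inclusion.

**Claim.** The sheaves $j_*\mathcal O_{U,m}$ define a formal deformation of $Y$.

Let $W\subset Z$ be a Stein open set, and put $V'=g^{-1}(W)_{\rm reg}$ and $U'=W_{\rm reg}$. By rationality and depth,
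$$H^1(V',\mathcal O)=H^2(V',\mathcal O)=H^1(U',\mathcal O)=0 .$$
The set $V'\setminus U'$ has real codimension at least four. So the restriction $H^i(V',\mathbb C)\to H^i(U',\mathbb C)$ is bijective for $i=2$ and injective for $i=3$. From the sequence $0\to\mathbb C\to\mathcal O\to\mathcal O/\mathbb C\to0$, we deduce that
$$H^2(V',\mathcal O/\mathbb C)\to H^2(U',\mathcal O/\mathbb C)\ \text{ is injective},$$
$$H^1(V',\mathcal O/\mathbb C)\to H^1(U',\mathcal O/\mathbb C)\ \text{ is surjective}.$$

The sheaf $\mathcal O/\mathbb C$ is the sheaf of symplectic vector fields. By Darboux's theorem, the obstruction to extending a symplectic deformation by one order lies in its $H^2$, and the extensions form a torsor under its $H^1$. By induction on $m$, the given deformation of $U'$ therefore extends to $V'$.

By Hartogs' theorem, this extension is $j_*\mathcal O_{U,m}$. So this sheaf is a flat deformation of $\mathcal O_Y$ on $Y_{\rm reg}$. The first higher direct image of $\mathcal O$ under $Y_{\rm reg}\hookrightarrow Y$ vanishes, by depth. Hence it is a flat deformation on all of $Y$, and the Claim is proved.

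This formal deformation is induced by a formal arc in $\operatorname{Def}(Y)$. The image of the arc under $\phi$ induces a formal deformation of $Z$ that agrees with $\mathcal Z$ over $U$, and hence everywhere, by depth. By universality, the image is the analytic arc classifying $\mathcal Z$.

By Artin approximation [Ar], this analytic arc lifts to an analytic arc in $\operatorname{Def}(Y)$. The resulting deformation of $Y$ maps to $\mathcal Z$. It is symplectic over $U$, and hence over $Y_{\rm reg}$, by Hartogs' theorem. ∎

**Theorem 3.10.** *The variety $X$ is not linked to any Kähler manifold.*

*Proof.* Let $X=Y_0,Y_1,\dots,Y_r$ be a chain of small contractions, in either direction, with $Y_r$ a Kähler manifold. Start from the family $X_t$ and apply Lemma 3.9 repeatedly. We get deformations $Y_{i,t}$ to which all the contractions extend.

For small $t$, the spaces $Y_{i,t}$ are normal and connected, and the morphisms between them are bimeromorphic. They are small, by semicontinuity of the dimension of the exceptional locus. The manifold $Y_{r,t}$ is Kähler, by Kodaira–Spencer.

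Choose a small $t$ satisfying $(*)$. We show by induction on $i$ that $Y_{i,t}\cong X_t$.

- If the next morphism is $Y_{i,t}\to Y_{i+1,t}$, it is an isomorphism by Theorem 3.8.
- If it is $Y_{i+1,t}\to Y_{i,t}$, it is a small contraction onto a manifold, and so it is an isomorphism by purity.

Hence $X_t\cong Y_{r,t}$ is Kähler, contradicting Proposition 3.7. ∎

Together with Lemma 3.4, this proves Theorem A.
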